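\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Iitaka fibrations and pseudo-effective cotangent bundles]
{Iitaka fibrations and \\ pseudo-effective cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether the structure theorem of Wu-Zheng, Liu, and H\"oring
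for semi-positive cotangent bundles has a birational version.
Let $X$ be a projective manifold with a good minimal model.
If $\Omega_X$ carries a positively curved singular hermitian metric,
then a finite \'etale cover of $X$ is birational to the product of an abelian
variety and a manifold of general type.
If $\Omega_X$ is only pseudo-effective, the Iitaka fibers are still birational
to \'etale quotients of abelian varieties, but the global statement fails:
there are simply connected examples of every Kodaira dimension $\kappa$ with
$2\le \kappa<\dim X$.
We also find all the semistable elliptic surfaces with a section whose
cotangent bundle is pseudo-effective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yau conjectured that a compact K\"ahler manifold with semi-negative bisectional
curvature is, up to a finite \'etale cover, a torus bundle over a canonically
polarized manifold. This was proved by Wu-Zheng \cite{WZ02} for real analytic
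metrics and by Liu \cite{Liu14} in general. On the algebraic side, H\"oring
\cite{Hor13}, extending work of Fujiwara \cite{Fuj92}, showed that if
$\Omega_X$ is nef and $K_X$ is semi-ample, then a finite \'etale cover of $X$ is
an abelian scheme over a manifold of general type, and that one obtains a
product if $\Omega_X$ is semi-ample. For nef cotangent bundles, Iwai-Matsumura
\cite{IM22} related the variation of the fibers to semi-positivity.

These hypotheses are destroyed by a blow-up. There are, however, birational
theorems with the same conclusions: that of Kawamata \cite{Kaw81} for maximal
Albanese dimension, and that of Koll\'ar \cite{Kol93} for generically large
fundamental groups. The birationally invariant substitutes for nefness and
semi-positivity are pseudo-effectivity and the existence of a positively
curved singular hermitian metric. We are thus led to ask \emph{whether the
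structure theorem holds birationally under these weaker assumptions}. We have
not seen this question stated in print in this generality. The closest result
known to us is Mistretta's characterization of abelian varieties \cite{Mis20},
which concerns Kodaira dimension zero.

We show that the answer is yes for singular metrics and no for
pseudo-effectivity. As in \cite{Hor13}, the positive answer uses an abundance
hypothesis, which we do not remove:
\begin{itemize}
\item[(G)] $\kappa(X)\ge 0$, and a very general fiber of the Iitaka fibration
of $X$ has a good minimal model.
\end{itemize}
This holds if $X$ has a good minimal model, or if
$\kappa(X)\ge\max\{0,\dim X-3\}$.

\begin{theo}\label{theo-main}
Let $X$ be a projective manifold satisfying {\rm (G)}, and let
$\phi:X\dashrightarrow Y$ be its Iitaka fibration. If $\Omega_X$ is
pseudo-effective, then we have:
\begin{itemize}
\item[(1)] The geometric generic fiber of $\phi$ is birational to
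$\mathbf A/H$, where $\mathbf A$ is an abelian variety over
$\overline{\C(Y)}$ and $H$ is a finite group which acts freely and contains no
non-trivial translation.
\item[(2)] If $\mathbf A$ is defined over $\C$, then a finite \'etale cover of
$X$ is birational to $A\times Z$, where $A$ is an abelian variety and $Z$ is a
projective manifold of general type.
\end{itemize}
If $\Omega_X$ carries a positively curved singular hermitian metric, then in
addition:
\begin{itemize}
\item[(3)] $\mathbf A$ is defined over $\C$, so that the conclusion of
{\rm (2)} holds.
\end{itemize}
\end{theo}

When the positivity comes from symmetric differentials, (G) is not needed. The
case $m=1$ of the next theorem is Kawamata's theorem, and the case
$\kappa(X)=0$ was obtained in \cite{Mis20} from the existence of good minimal
models.

\begin{theo}\label{theo-gen}
Let $X$ be a projective manifold such that $\Sym^m\Omega_X$ is generically
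globally generated for some $m>0$. Then a finite \'etale cover of $X$ is
birational to $A\times Z$, where $A$ is an abelian variety and $Z$ is of
general type.
\end{theo}

The proofs rest on the rigidity of positive bundles of degree zero, in three
forms. The flatness criterion of Hosono-Iwai-Matsumura \cite{HIM22}, together
with a theorem of Greb-Kebekus-Peternell \cite{GKP16}, identifies the fibers.
The non-vanishing of sections of the dual of a nef bundle excludes fixed points
of finite groups (Proposition \ref{prop-free}). A Liouville theorem on the
tangent bundle of an abelian scheme gives isotriviality (Proposition
\ref{prop-iso}).

Pseudo-effectivity alone does not give even the weaker conclusion that a finite
\'etale cover is birational to an abelian scheme over a projective manifold of
general type. The following two theorems are unconditional.

\begin{theo}\label{theo-ell}
Let $S\to B$ be a relatively minimal semistable elliptic surface with a section
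and with $s\ge1$ singular fibers. Then $\Omega_S$ is pseudo-effective if and
only if $\chi(\OO_S)\ge s$. In particular, the elliptic modular surface of
level $N\ge3$ has pseudo-effective cotangent bundle if and only if $N\ge 12$.
\end{theo}

\begin{theo}\label{theo-ex}
For all integers $2\le \kappa<n$, there is a simply connected projective
manifold of dimension $n$ and Kodaira dimension $\kappa$ which satisfies
{\rm (G)} and has pseudo-effective cotangent bundle.
\end{theo}

\section{Preliminaries}

\subsection{Pseudo-effective cotangent bundles}
All manifolds are connected and defined over $\C$.

\begin{defi}\label{defi-psef}
A vector bundle $E$ on a projective manifold $X$ is \emph{pseudo-effective}
if, for a big line bundle $L$ and every $a>0$, there is $b>0$ such that
$\Sym^{ab}E\otimes L^{b}$ is generically globally generated.
\end{defi}

The choice of $L$ is irrelevant, by Kodaira's lemma. This notion is stronger
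than the pseudo-effectivity of $\OO_{\PP(E)}(1)$, which is studied for
cotangent bundles in \cite{HP23}. Nef bundles are pseudo-effective, and
pseudo-effectivity passes to the target of a generically surjective morphism.

Only countably many values of $a$ occur in the definition. Hence the
restriction of a pseudo-effective bundle to a submanifold through a very
general point is pseudo-effective. Likewise, its pull-back to a smooth
projective curve whose image contains a very general point has no quotient line
bundle of negative degree.

Singular hermitian metrics are always assumed to be finite and positive
definite almost everywhere. Such a metric $h$ on $E$ is \emph{positively
curved} when $v\mapsto\log|v|_{h^\vee}$ is plurisubharmonic (psh) on the total
space of $E^\vee$. In that case $E$ is pseudo-effective. See
\cite[Section 2]{PT18} for this fact and for equivalent definitions.

\begin{lemm}\label{lemm-basic}
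Let $X$ be a projective manifold with pseudo-effective cotangent bundle.
\begin{itemize}
\item[(1)] If $X'$ is a projective manifold and $\rho:X'\dashrightarrow X$ is
dominant and generically finite, then $\Omega_{X'}$ is pseudo-effective.
\item[(2)] A very general fiber $F$ of a fibration $X\to Y$ has
pseudo-effective cotangent bundle.
\end{itemize}
\end{lemm}

\begin{proof}
The map $\rho$ is a morphism outside codimension two, and $\rho^*L$ extends to
a big line bundle on $X'$. Twisted symmetric differentials pull back and extend
by Hartogs' theorem, which gives (1). For (2), use the surjection
$\Omega_X|_F\to\Omega_F$.
\end{proof}

\subsection{Flatness and abelian varieties}
We use the following results.

\begin{theo}[{\cite[Theorem 1.2]{HIM22}, \cite[Corollary 1.19]{DPS94}}]
\label{theo-flat}
On a projective manifold, a pseudo-effective vector bundle with $c_1=0$ is
numerically flat. In particular, all its real Chern classes vanish.
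\end{theo}

\begin{theo}[{\cite[Theorem 1.17]{GKP16}}]\label{theo-GKP}
Let $V$ be a projective variety of dimension $d\ge2$ with terminal
singularities and $K_V\equiv0$. If $c_2(V)\cdot L^{d-2}=0$ for an ample line
bundle $L$, then $V$ is the quotient of an abelian variety by a finite group.
\end{theo}

\begin{theo}[{\cite[Theorem 1]{Kaw81}}]\label{theo-Kaw}
A projective manifold $V$ with $\kappa(V)=0$ and $h^0(V,\Omega_V)\ge\dim V$ is
birational to an abelian variety.
\end{theo}

\section{Proof of the main results}

\subsection{Finite quotients}
In this subsection, we prove the statement which produces \'etale covers. It is
a variant of the non-vanishing principle of \cite[Proposition 1.16]{DPS94} and
\cite[Lemma 3.1]{HIM22}. The new point is the choice of the test curve.

\begin{prop}\label{prop-free}
Let a finite group $G$ act on a projective manifold $M$. Let
$V\subset H^0(M,T_M)$ be a $G$-stable subspace on which $G$ acts faithfully,
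and assume that non-zero elements of $V$ vanish nowhere. If a resolution of
$M/G$ has pseudo-effective cotangent bundle, then $G$ acts freely on $M$.
\end{prop}

\begin{proof}
Otherwise some $g\in G$ of prime order fixes a point $p$. Take a resolution
$X\to M/\langle g\rangle$ which is an isomorphism over the smooth locus. Then
$\Omega_X$ is pseudo-effective by Lemma \ref{lemm-basic}. The map
$\rho:M\dashrightarrow X$ is a morphism outside the union $W$ of the components
of codimension at least two of the fixed locus of $g$.

Choose $0\ne v\in V$ with $g_*v=\zeta v$ and $\zeta\ne1$, and let $\gamma(\tau)$
be the local integral curve of $v$ with $\gamma(0)=p$. It is an embedding, and
$g\gamma(\tau)=\gamma(\zeta\tau)$. Hence $\gamma(\tau)\notin W$ for small
$\tau\ne0$. The map $\rho\circ\gamma$ extends holomorphically over $\tau=0$ and
is invariant under $\tau\mapsto\zeta\tau$, so its derivative vanishes at $0$.

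Regard $\Psi:=d\rho(v)$ as a rational map from $M$ to a projective
compactification of the total space of $T_X$. It is a morphism outside $W$, and
we have just seen that $\lim_{\tau\to0}\Psi(\gamma(\tau))$ lies on the zero
section. Write $\Psi=[\psi_0:\dots:\psi_r]$ near $p$, where the $\psi_i$ have no
common zero outside $W$, and put $e:=\min_i\ord_0(\psi_i\circ\gamma)<\infty$.
The limit is the same along every arc congruent to $\gamma$ modulo
$\tau^{e+1}$.

Let $x\in M$ be very general. Let $C$ be the intersection of $\dim M-1$ general
hypersurfaces of large degree which contain $x$ and the curvilinear scheme
defined by $\gamma$ modulo $\tau^{e+1}$. Then $C$ is a smooth connected curve,
and $C\cap W\subset\{p\}$ because $W$ has codimension at least two. Extend
$\rho|_C$ to a morphism $\nu:C\to X$. Then $\Psi|_C$ is a holomorphic section of
$\nu^*T_X$ which vanishes at $p$ and not at $x$. Thus $\nu^*\Omega_X$ has a
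quotient line bundle of negative degree, although $\nu(C)$ contains a very
general point. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-zero}
Let $F$ be a projective manifold with $\kappa(F)=0$.
\begin{itemize}
\item[(1)] If $\Omega_F$ is pseudo-effective and $F$ has a good minimal model,
then $F$ is birational to $A/H$, where $A$ is an abelian variety and $H$ is a
finite group which acts freely and contains no non-trivial translation.
\item[(2)] If $\Sym^m\Omega_F$ is generically globally generated for some
$m>0$, then $F$ is birational to an abelian variety.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $d:=\dim F\ge2$.

(1) A good minimal model $F_0$ is terminal and has $K_{F_0}\equiv 0$. By Lemma
\ref{lemm-basic}, we may assume that $F$ is a resolution of $F_0$ which is an
isomorphism over the smooth locus. A very general complete intersection surface
$\Sigma\subset F_0$ avoids the singular locus, since the latter has codimension
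at least three. The bundle $\Omega_{F_0}|_\Sigma=\Omega_F|_\Sigma$ is
pseudo-effective with $c_1=0$, so it has $c_2=0$ by Theorem \ref{theo-flat}.
Theorem \ref{theo-GKP} now gives $F_0=A/H$. After dividing $A$ by the
translations in $H$, we may assume that $H$ acts faithfully on $\Lie A$. It
then acts freely by Proposition \ref{prop-free}.

(2) For $l\ge1$, choose sections of $\Sym^{lm}\Omega_F$ which form a basis at a
general point. By Cramer's rule, the coefficients of any other section are
ratios of sections of one pluricanonical bundle. They are constant because
$\kappa(F)=0$. Hence evaluation at a general point $x$ is an isomorphism of
graded rings
$$
\bigoplus_{l\ge0}H^0(F,\Sym^{lm}\Omega_F)\longrightarrow
\bigoplus_{l\ge0}\Sym^{lm}\Omega_{F}|_x .
$$
Let $e_1,\dots,e_d$ be a basis of $\Omega_F|_x$, and let $s_I$ be the section
corresponding to the monomial $e^I$ of degree $m$. Over $K:=\C(F)$, the
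assignment $e^I\mapsto s_I$ is an isomorphism between the $m$-th Veronese rings
of two polynomial rings. Every automorphism of $\PP^{d-1}_K$ is linear, so there
are $K$-linearly independent rational $1$-forms $\eta_1,\dots,\eta_d$ and
$f\in K^*$ with $s_I=f\eta^I$.

Put $\sigma:=f^d(\eta_1\wedge\dots\wedge\eta_d)^m$. For a prime divisor
$D\subset F$ we have
$$
\ord_D\sigma\ge\sum_{i=1}^d(\ord_Df+m\ord_D\eta_i).
$$
Each summand is non-negative since $f\eta_i^m$ is holomorphic, and it is
positive if $m\nmid\ord_Df$. Thus $\sigma\in H^0(F,mK_F)$, and the cyclic
extension $K(f^{1/m})$ is unramified over $\{\sigma\ne0\}$.

Take a smooth projective model $\rho:F'\to F$ of this extension which is finite
\'etale over $\{\sigma\ne0\}$. The ramification divisor is supported on
$\rho^{-1}\{\sigma=0\}$, so $\kappa(F')=0$. The forms
$\omega_i:=f^{1/m}\rho^*\eta_i$ are holomorphic because their $m$-th powers are.
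By Theorem \ref{theo-Kaw}, $F'$ is birational to an abelian variety $A$. The
Galois group acts on $A$, and it acts faithfully by scalars on
$H^0(A,\Omega_A)=\bigoplus\C\omega_i$. So each of its non-trivial elements has a
fixed point. By Proposition \ref{prop-free}, the group is trivial.
\end{proof}

\subsection{Isotriviality of abelian schemes}
The next proposition is based on the phenomenon found in
\cite[Example 1.7]{DPS94} for the non-split extension of $\OO$ by $\OO$ on an
elliptic curve.

\begin{prop}\label{prop-iso}
Let $\mathcal A\to U$ be a polarized abelian scheme over a smooth variety, and
let $\rho:\mathcal A\dashrightarrow X$ be a dominant generically finite map to a
projective manifold. Assume that $\Omega_X$ has a positively curved singular
hermitian metric $h$, or that $\Sym^m\Omega_X$ is generically generated by
sections $s_1,\dots,s_r$. Then $\mathcal A\to U$ is isotrivial.
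\end{prop}

\begin{proof}
Where $\rho$ is defined, consider on the total space of $T_{\mathcal A}$ the psh
function
$$
u(v):=\log|d\rho(v)|_{h^\vee}\qquad\text{or}\qquad
u(v):=\frac1{2m}\log\sum_i|s_i(d\rho(v))|^2 .
$$
It extends to a psh function on $T_{\mathcal A}$, since the indeterminacy locus
has codimension at least two. We have $u(cv)=u(v)+\log|c|$. For almost every
$x\in\mathcal A$, the function $u(v)$ tends to $+\infty$ as $v\to\infty$ in
$T_{\mathcal A,x}$. Fix such a point $x$, let $y\in U$ be its image, and let
$e\in T_{U,y}$.

Near $y$, the family is the quotient of $U\times\C^g$ by a lattice of
holomorphic maps $\gamma:U\to\C^g$. Let $\ell:\C^g\to\C^g$ be the
$\mathbb R$-linear map with $\ell(\gamma(y))=\partial_e\gamma$ for all $\gamma$.
Up to sign, its anti-linear part is the Kodaira-Spencer class of $e$. The
tangent vectors lying over $e$ form the quotient of $\C^g\times\C^g$ by the
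vectors $\tilde\gamma:=(\gamma(y),\partial_e\gamma)$. The fiber $\mathcal A_y$ is
compact and $u$ is locally bounded above, so homogeneity gives a constant $c_0$
with
$$
u(z,w)\le\log\bigl(1+|w-\ell(z)|\bigr)+c_0
\qquad\text{on }\C^g\times\C^g .
$$

Fix $(z,w)$ and $\gamma$. The function $\tau\mapsto u((z,w)+\tau\tilde\gamma)$ is
subharmonic or identically $-\infty$. It has period one, and it is at most
$\log(1+|\operatorname{Im}\tau|)$ plus a constant. In the subharmonic case, its
maximum on horizontal lines is a convex function of $\operatorname{Im}\tau$ with
sublinear growth in both directions, and so is constant. By Liouville's
theorem, the function itself is constant.

Therefore $u$ is invariant under the complex span of the vectors
$\tilde\gamma$. For every $z$, this span contains
$$
(iz,\ell(iz))-i(z,\ell(z))=(0,\ell(iz)-i\ell(z)).
$$
By the choice of $x$, the function $u$ is not constant on any affine line in
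$T_{\mathcal A,x}$. Hence $\ell$ is $\C$-linear. The Kodaira-Spencer map thus
vanishes at almost every $y$, and so everywhere. It follows that the map from
$U$ to the moduli space of polarized abelian varieties is constant.
\end{proof}

\subsection{The Iitaka fibration}
We now prove Theorem \ref{theo-main} and Theorem \ref{theo-gen}.

\begin{proof}[Proof of Theorem \ref{theo-main}]
The assumptions persist under blow-ups, and the fundamental group is a
birational invariant of projective manifolds. So we may assume that $\phi$ is a
morphism. Put $k:=\C(Y)$.

(1) Lemma \ref{lemm-basic} and Proposition \ref{prop-zero} (1) give the
assertion for a very general fiber. Such a fiber is isomorphic to
$X_{\bar k}$ over an isomorphism of fields $\C\cong\bar k$, which proves (1).

(2) Let $\mathbf A=A\times_\C\bar k$. We have inclusions of fields
$$
\C(X)\subset\bar k(X_{\bar k})\subset\bar k(A).
$$
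We first check that $\bar k(A)$ is Galois over $\C(X)$. The \'etale fundamental
group of $\mathbf A/H$ is an extension of $H$ by the torsion free abelian group
$\pi_1(\mathbf A)$, on which $H$ acts faithfully. So every abelian open subgroup
is contained in $\pi_1(\mathbf A)$. Hence $\bar k(A)$ is the smallest unramified
extension of $\bar k(X_{\bar k})$ whose smooth projective models have abelian
fundamental group. An automorphism of $\overline{\C(X)}$ over $\C(X)$ preserves
$\bar k$ and $\bar k(X_{\bar k})$, and therefore preserves $\bar k(A)$.

The field $\C(X)$ lies in $k'(A)$ for some finite extension $k'$ of $k$. The
Galois closure of $k'(A)$ over $\C(X)$ lies between $k'(A)$ and $\bar k(A)$.
Since $\Gal(\bar k(A)/k'(A))=\Gal(\bar k/k')$, it equals $k''(A)$ for a finite
extension $k''$ of $k'$. The group $G:=\Gal(k''(A)/\C(X))$ preserves $k''$,
which is the algebraic closure of $k$ in $k''(A)$.

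Choose a smooth projective model $Y''$ of $k''$ on which $G$ acts. Rational maps
from a smooth variety to an abelian variety are morphisms, and every
endomorphism of $A_{k''}$ is defined over $\C$. Hence $G$ acts biregularly on
$A\times Y''$ in the form
$$
g(a,y)=(\theta(g)a+t_g(y),\,gy),
$$
where $\theta:G\to\operatorname{Aut}(A,0)$ is a homomorphism and each
$t_g:Y''\to A$ is a morphism.

Put $G_0:=\ker\theta$, and let $M$ be the functorial resolution of
$(A\times Y'')/G_0$. The group $A$ acts on $M$ with finite stabilizers, so
non-zero elements of $\Lie A$ define nowhere vanishing vector fields. The group
$G/G_0$ acts on $M$, it acts faithfully on $\Lie A$, and the quotient is
birational to $X$. By Proposition \ref{prop-free} this action is free. Thus $M$
is birational to a finite \'etale cover of $X$.

Let $N:=|G_0|$. The morphism
$\sum_{g\in G_0}\mathrm{pr}_A\circ g:A\times Y''\to A$ is $G_0$-invariant. It
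induces $\psi:M\to A$ with $\psi(a\cdot x)=Na+\psi(x)$. So $\psi$ is smooth, and
the action map $A\times\psi^{-1}(0)\to M$ is the base change of multiplication
by $N$ on $A$. For a connected component $Z$ of $\psi^{-1}(0)$, we obtain a
finite \'etale cover $A\times Z\to M$. Finally,
$\kappa(Z)=\kappa(X)=\dim Y=\dim Z$.

(3) Spread $\mathbf A$ out to a polarized abelian scheme $\mathcal A\to U$, with
$U$ smooth and generically finite over $Y$, so that
$\mathbf A\dashrightarrow X_{\bar k}$ comes from a dominant generically finite
map $\mathcal A\dashrightarrow X$. Then apply Proposition \ref{prop-iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-gen}]
The bundle $\Omega_X$ is pseudo-effective, and $\kappa(X)\ge0$ because
$\det\Sym^m\Omega_X$ has a section. After a blow-up, let $F$ be a very general
fiber of the Iitaka fibration. Then $\Sym^m\Omega_F$ is generically globally
generated, so (G) holds by Proposition \ref{prop-zero} (2). As above,
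Proposition \ref{prop-iso} shows that $\mathbf A$ is defined over $\C$, and
Theorem \ref{theo-main} (2) applies.
\end{proof}

In all the examples of the next section, the base of the Iitaka fibration is of
general type. We do not know whether this part of the structure theorem
survives in general.

\begin{prob}
Let $X$ satisfy {\rm (G)} and have pseudo-effective cotangent bundle. Is the
orbifold base of its Iitaka fibration of general type in the sense of Campana?
\end{prob}

\section{Degenerating families with pseudo-effective cotangent bundle}

\subsection{On semistable elliptic surfaces}\label{sec-ell}
Let $\phi:S\to B$ be as in Theorem \ref{theo-ell}. We write $O$ for the zero
section, $\Delta\subset B$ for the reduced divisor of the $s$ critical values,
and $F_\Delta:=\phi^*\Delta$. The line bundle $\lambda:=\phi_*K_{S/B}$ has degree
$\chi:=\chi(\OO_S)$, and there is an exact sequence
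\begin{equation}\label{eq-log}
0\to\phi^*K_B(\Delta)\to\Omega_S(\log F_\Delta)\to\phi^*\lambda\to0 .
\end{equation}
The Kodaira-Spencer map $\lambda^2\to K_B(\Delta)$ is non-zero, whence
\begin{equation}\label{eq-Ar}
\deg K_B\ge2\chi-s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo-ell}]
Suppose that $\chi\ge s$. By (\ref{eq-log}) and (\ref{eq-Ar}), the subsheaf
$\Omega_S(\log F_\Delta)(-F_\Delta)$ of $\Omega_S$ is an extension of the nef
line bundles $\phi^*\lambda(-\Delta)$ and $\phi^*K_B$. It is therefore nef, and
$\Omega_S$ is pseudo-effective.

Conversely, suppose that $\Omega_S$ is pseudo-effective. Fix a divisor $D$ on
$B$ such that $L:=O+\phi^*D$ is big. Given $a>0$, there are $b>0$ and a section
$\sigma$ of $\Sym^m\Omega_S\otimes\OO_S(bL)$, with $m=ab$, whose image
$$
\bar\sigma\in H^0(S,\phi^*\lambda^m\otimes\OO_S(bL))
$$
is non-zero. We will show that $\bar\sigma$ vanishes to order nearly $m$ along
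the identity component $C_p$ of the fiber over each $p\in\Delta$.

Let this fiber have type $I_k$. For a suitable coordinate $t$ on a disc $\DD$
centered at $p$, the family over $\DD^*$ is the quotient of
$\DD^*\times\C^*$ by $(t,w)\mapsto(t,t^kw)$, and $O$ is the image of $\{w=1\}$.
For each $j\in\Z$, the quotient map, written in the coordinates
$(t,x):=(t,w/t^j)$, extends to a local isomorphism $\DD\times\C^*\to S$. For
$j=0$, it sends $\{t=0\}$ into $C_p$ (see \cite{Kod63}). The function
$$
\vartheta:=\sum_{n\in\Z}(-1)^n\,t^{kn(n-1)/2}\,w^n
$$
vanishes on the preimage of $O$. Since $kn(n-1)/2+nj\ge-j^2$ for all $n\in\Z$,
the function $t^{j^2}\vartheta$ is holomorphic in the $j$-th chart.

Trivialize $\OO_B(D)$ on $\DD$, and put $\alpha:=dw/w$ and $\beta:=dt/t$. We
have a Laurent expansion
$$
\vartheta^b\sigma=\sum_{l,i\in\Z}t^lw^i\,P_{l,i}(\alpha,\beta)
$$
with binary forms $P_{l,i}$ of degree $m$. In the $j$-th chart,
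$t^{bj^2}\vartheta^b\sigma$ is holomorphic, $t^lw^i=t^{l+ij}x^i$, and the
cotangent bundle has the frame
$$
dx/x=\alpha-j\beta,\qquad dt=t\beta .
$$
So $(\alpha-j\beta)^{m-r}\beta^r$ can occur in $P_{l,i}$ only if
$r\le l+ij+bj^2$. In other words, the multiplicity of the factor
$\alpha-j\beta$ in $P_{l,i}$ is at least $m-l-ij-bj^2$.

Suppose that $P_{l,i}\neq0$, and fix an integer $J>0$. Adding these
multiplicities for $|j|\le J$ gives $m\ge(2J+1)(m-l-bJ^2)$, that is,
$$
l\ge l_0:=m\Bigl(1-\frac1{2J+1}-\frac{J^2}{a}\Bigr).
$$
In the chart $j=0$, the form $\alpha$ generates $\phi^*\lambda$, and
$\vartheta|_{t=0}=1-w$. Hence $\bar\sigma$ vanishes along $C_p$ to order at
least $l_0$.

Let $F$ be a fiber. Since $O^2=-\chi$, the divisor $O+\chi F$ is nef and has
degree zero on $O$. It has degree one on $F$ and on each $C_p$. Intersecting it
with the divisor of $\bar\sigma$, we find $m\chi+b\deg D\ge s\,l_0$. Divide by
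$m$, and let first $a$ and then $J$ tend to infinity. We obtain $\chi\ge s$.

All singular fibers of the modular surface of level $N\ge 3$ have type $I_N$.
Thus $12\chi=Ns$, and the last assertion follows.
\end{proof}

Since $\chi>0$, no finite \'etale cover of these surfaces is birational to a
smooth elliptic fibration. By Proposition \ref{prop-iso}, their cotangent
bundles carry no positively curved singular hermitian metric.

\subsection{On simply connected manifolds}
The first half of the above proof works because the reduced discriminant is
small compared with $\lambda$. We achieve the same over a simply connected base
by using fibers whose multiplicities are all large but have no common factor.
The idea of using such fibers is due to Campana \cite{Cam05}.

\begin{lemm}\label{lemm-P}
Let $\Delta\subset\PP^1$ consist of twelve points. There are a simply connected
projective manifold $P$ and a morphism $\pi:P\to\PP^1$ with connected fibers
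such that every component of $\pi^*\Delta$ has multiplicity at least $13$.
\end{lemm}

\begin{proof}
Put $N:=13\cdot17$. The group $G$ of $N$-th roots of unity acts on the simply
connected hypersurface $W:=\{\sum_{i=1}^{N}x_i^N=0\}\subset\PP^{N-1}$ by
$x_i\mapsto\zeta^ix_i$. A generator of $G$ fixes only the coordinate points of
$\PP^{N-1}$, and so has no fixed point on $W$. The subgroups of orders $13$ and
$17$ fix linear subspaces of positive dimension, and so have fixed points on
$W$.

Let $C\to\PP^1$ be a $G$-cover which is totally ramified over $\Delta$ and
\'etale elsewhere; for instance, take six local monodromies equal to a generator
and six equal to its inverse. Let $P$ be a resolution of $(W\times C)/G$ which
is an isomorphism over $\PP^1\setminus\Delta$, and let $\pi:P\to C/G=\PP^1$ be
the projection.

Consider a component of $\pi^*\Delta$ of multiplicity $d$, and a general small
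disc transverse to it. On the punctured disc, the $G$-cover $W\times C$ has
monodromy $\zeta^d$, where $\zeta$ generates $G$. A ramified cover of the disc
lifts to $W\times C$, and its center is fixed by $\zeta^d$. Hence $\zeta^d$ is
not a generator, and $d\ge13$.

The open set $P^\circ:=\pi^{-1}(\PP^1\setminus\Delta)$ is a fiber bundle with
fiber $W$. So $\pi_1(P^\circ)\cong\pi_1(\PP^1\setminus\Delta)$ is generated by
loops $\gamma_p$ around the points $p\in\Delta$, and it surjects onto
$\pi_1(P)$. Let $w\in W$ be fixed by the subgroup $G'$ of order $17$, and let
$\DD\subset C$ be an invariant disc over $p$. Then $(\{w\}\times\DD)/G'$ lifts
to a disc in $P$ whose boundary is conjugate to $\gamma_p^{13}$. So
$\gamma_p^{13}=1$ in $\pi_1(P)$. In the same way $\gamma_p^{17}=1$, and hence
$\gamma_p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-ex}]
Let $\phi:S\to\PP^1$ be given by a general pencil of plane cubics. In the
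notation of Subsection \ref{sec-ell}, we have $s=12$ and $\lambda=\OO(1)$. Take
$\pi:P\to\PP^1$ as in Lemma \ref{lemm-P} for the set $\Delta$ of critical values
of $\phi$.

By \cite{BD18} or \cite{Xie18}, there is a smooth complete intersection $T$ of
dimension $\kappa$ in a projective space with $\Omega_T$ ample. It is simply
connected since $\kappa\ge2$. Let $Y\subset P\times T$ be a general complete
intersection of very ample divisors with $\dim Y=\kappa$. By the Lefschetz
theorem, $Y$ is simply connected and $Y\to\PP^1$ has connected fibers. The map
$Y\to T$ is surjective and generically finite, so $Y$ is of general type.

Put $g:=n-\kappa$, and let $Y^\circ\subset Y$ be the preimage of
$\PP^1\setminus\Delta$. Let $X$ be a smooth projective compactification of
$$
X^\circ:=Y^\circ\times_{\PP^1}S\times_{\PP^1}\dots\times_{\PP^1}S
\qquad(g\text{ copies of }S)
$$
to which the projections extend. We denote the resulting morphisms by
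$\rho_0:X\to T$, by $\rho_i:X\to S$ for $1\le i\le g$, and by $\psi:X\to\PP^1$.
The general fiber of $X\to Y$ is an abelian variety. Additivity of the Kodaira
dimension over a base of general type \cite{Vie83} gives $\kappa(X)=\kappa$.
Thus $X\to Y$ is the Iitaka fibration, and (G) holds.

We next show that $X$ is simply connected. The zero section gives
$\pi_1(X^\circ)=\Lambda^{\oplus g}\rtimes\pi_1(Y^\circ)$, where $\Lambda$ is the
first homology group of a smooth cubic. This section extends to $Y$ outside
codimension two, so $\pi_1(Y^\circ)$ has trivial image in $\pi_1(X)$. Hence
$\pi_1(X)$ is a quotient of the coinvariants of $\Lambda^{\oplus g}$. The group
$\pi_1(Y^\circ)$ surjects onto $\pi_1(\PP^1\setminus\Delta)$, and the vanishing
cycles of the pencil are primitive and generate $\Lambda$. By the
Picard-Lefschetz formula, the coinvariants are zero.

It remains to prove that $\Omega_X$ is pseudo-effective. Put
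$R:=(\psi^*\Delta)_{\rm red}$ and $M:=\psi^*\OO(1)\otimes\OO_X(-R)$. As $\psi$
factors through $\pi$, we have $\psi^*\Delta\ge13R$, so $M^{12}$ has a non-zero
section. The bundles
$$
E_0:=\rho_0^*\Omega_T,\qquad
E_1:=\bigoplus_{i=1}^g
\rho_i^*\bigl(\Omega_S(\log F_\Delta)\otimes\phi^*\OO(-1)\bigr)
$$
are nef. Indeed, by (\ref{eq-log}), each summand of $E_1$ is an extension of
$\OO_X$ by $\psi^*\OO(9)$. Pull-backs of logarithmic forms have at most simple
poles along $R$. We therefore obtain a morphism
$$
E:=E_0\oplus(E_1\otimes M)\longrightarrow\Omega_X .
$$
It is generically surjective, because $(\rho_0,\dots,\rho_g)$ is generically
finite onto its image.

By Griffiths' vanishing theorem and Castelnuovo-Mumford regularity, there is an
ample line bundle $L$ such that $\Sym^m(E_0\oplus E_1)\otimes L$ is globally
generated for all $m$. We may also assume that $L\otimes M^j$ has a non-zero
section for $0\le j<12$, and hence for all $j\ge0$. Then
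$$
\Sym^mE\otimes L^2=\bigoplus_{j=0}^m
\bigl(\Sym^{m-j}E_0\otimes\Sym^jE_1\otimes L\bigr)\otimes(L\otimes M^j)
$$
is generically globally generated for all $m$. So $E$ is pseudo-effective, and
so is $\Omega_X$.
\end{proof}

\end{document}
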